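\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\CT}{CT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{{\sf E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MF}{{\rm MF}}
\newcommand{\TMF}{{\rm TMF}}
\newcommand{\SL}{{\rm SL}_2(\Z)}

\begin{document}

\title{Torsion Invariants of Two-Dimensional Supersymmetric Euclidean Field Theories}
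\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an analytic torsion for Euclidean field theories of super dimension $2|2$ and prove that it is a concordance invariant of theories without ground states. For the sigma models on quotients of $SU(2)$ it is the ratio of the orders of the twisted K-groups of the target, so it takes every positive rational value. We also prove a rigidity theorem for the supercharge of a rational theory. It implies that the secondary elliptic genus of every rational $2|1$-dimensional theory is killed by $24$, as the Stolz--Teichner conjecture predicts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Outline of Results}

In this paper we show that two-dimensional field theories with two supersymmetries detect torsion at every prime. The starting point is Berwick-Evans's proof of the Chern--Gauss--Bonnet theorem \cite{BE15}. There the partition function of a $0|2$-dimensional field theory is shown to be a concordance invariant, equal to $\chi(X)$ for the sigma model with target $X$. Over a point it is the only invariant, and the situation in higher dimensions is left open.

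In geometry, the invariant that follows the Euler characteristic is the Ray--Singer torsion \cite{RS71}. Its invariance is proved using local heat kernel asymptotics on $X$, and an abstract field theory has no $X$. We will see that in dimension two, modular invariance can take the place of these asymptotics.

A $2|2$-dimensional (that is, $N=(1,1)$ supersymmetric) theory $\E$ assigns a super Hilbert space to the periodic circle of length $\ell$. On the states of momentum zero, the two supercharges combine into an odd differential $d$. Put
\begin{equation}\label{eq:cutoff}
\cT_\E(\ell)=\sum_{\varepsilon>0}\sdim\ker(d^*d-\varepsilon)\int_{\varepsilon/\ell}^\infty e^{-u}\,\frac{du}{u}.
\end{equation}
This is $-\log{\rm sdet}(d^*d)$ with the heat kernel cut off at time $1/\ell$. We average it against the function
\begin{equation}\label{eq:rho}
\rho(\ell)=\sum_{j\ge1}\psi(j\ell),\qquad \psi(r)=-8u(2u^2-9u+6)e^{-u},\quad u=\pi r^2,
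\end{equation}
which has integral $1$ and decays rapidly at $0$ and $\infty$. Call $\E$ \emph{tempered} if $\cT_\E$ is measurable and bounded by a constant times a power of $\ell+\ell^{-1}$. The \emph{torsion} of a tempered theory is
$$
T(\E)=\exp\Big(-\frac12\int_0^\infty\cT_\E(\ell)\rho(\ell)\,d\ell\Big).
$$
It turns direct sums into products. Call $\E$ \emph{acyclic} if it has no states of zero energy. The partition function of an acyclic theory on periodic tori vanishes. Theories and concordances are defined in Section \ref{sec:def22}.

\begin{thm}\label{thm:inv}
Let $\E_0$ and $\E_1$ be concordant $2|2$-dimensional theories. If $\E_0$ is acyclic and tempered, then so is $\E_1$, and $T(\E_0)=T(\E_1)$.
\end{thm}

No conformal invariance is assumed here. Conformal theories are always tempered, and their torsion is a zeta-regularized determinant (Proposition \ref{prop:zeta}). This leads to the following analog of the Cheeger--M\"uller theorem \cite{Che79,Mul78}.

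\begin{thm}\label{thm:CM}
Let $m\ge2$, let $\Gamma\subset SU(2)$ be a finite subgroup whose order divides $m$, and let $X=\Gamma\backslash SU(2)$. Let $\E$ be the $\Gamma$-orbifold of the supersymmetric Wess--Zumino--Witten model of bosonic level $m-2$, that is, the conformal sigma model on $X$ with flux $\alpha=m/|\Gamma|\in H^3(X;\Z)$. Then $\E$ is acyclic and
$$
T(\E)=\frac{|K^1_\alpha(X)|}{|K^0_\alpha(X)|}.
$$
For the supersymmetric $SU(2)$ model with a modular invariant of type $A$, $D$ or $E$, the torsion is the determinant of the corresponding Cartan matrix.
\end{thm}

The lens space with $\Gamma=\Z/e$ and flux $\alpha$ has torsion $\alpha/e$. So the two theorems have the following consequence.

\begin{cor}\label{cor:main}
Every positive rational number is the torsion of an acyclic conformal theory. In particular, the monoid of concordance classes of acyclic tempered $2|2$-dimensional theories is not finitely generated. The $SU(2)$ models at different levels lie in different classes, and no positive multiple of one of them is concordant to zero.
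\end{cor}

Physically, concordance to zero means that some deformation breaks supersymmetry in infinite volume. The torsion obstructs this when there are no ground states left to count.

With one supersymmetry the expected picture is very different. The Stolz--Teichner conjecture \cite{ST11} identifies concordance classes of $2|1$-dimensional theories of degree $n$ with $\pi_n\TMF$, and for odd $n$ this group is killed by $24$. For $n\equiv3\bmod4$, Gaiotto and Johnson-Freyd \cite{GJF19} defined a \emph{secondary elliptic genus} $b(\E)$ using the spectral asymmetry of the supercharge; we recall it in Section \ref{sec:def21}. It takes values in an infinite product of copies of $\C/\Z$, and its definition gives no reason for it to have finite order. We prove the predicted bound for all rational theories.

\begin{thm}\label{thm:24}
Let $\E$ be a rational conformal $2|1$-dimensional theory of degree $n\equiv3\bmod4$. Then $24\,b(\E)=0$. If $n\not\equiv3\bmod24$, then $2\,b(\E)=0$. If $n=24j+3$, then $b(\E)$ is an integer multiple of the class of $E_2\Delta^j/12$ plus an element of order at most two.
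\end{thm}

The order $24$ is attained by three free fermions \cite{GJF19}. The argument behind Theorem \ref{thm:24} also shows that the torsion of a rational theory is an arithmetic quantity, whether or not the theory has a target space.

\begin{thm}\label{thm:rat}
If $\E$ is a rational conformal $2|2$-dimensional theory, then $T(\E)^4\in\Q$.
\end{thm}

\subsection{Modular invariance as anomaly cancellation}

We outline the proofs. In a concordance the differential changes by $\dot d=[d,W]$, where $W$ is the integral of a local operator around the circle. The derivative of $\cT(\ell)$ is then a supertrace of $W$. In quantum mechanics nothing controls this anomaly, and any acyclic complex can be scaled away. In dimension two the anomaly is the average of a modular invariant function over a closed horocycle. We build $\rho$ from a $(-1)$-eigenfunction of the Fourier transform of the plane. Poisson summation then shows that the horocycle averages of \emph{every} modular invariant function of moderate growth cancel against $\rho$. This gives Theorem \ref{thm:inv}.

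For rational theories the key observation is that a supercharge is a square root of the energy. The Fourier coefficients of its trace therefore have the form $a\sqrt h$ with $a\in\Z$. On the other hand, a modular differential equation confines these coefficients to a finitely generated field. We deduce that the spectral asymmetry of the supercharge is periodic on finitely many arithmetic progressions (Proposition \ref{prop:rigid}). The torsion can then be computed with Hurwitz zeta functions, and the secondary genus with Appell--Lerch sums.

\subsection{$2|2$-dimensional theories and concordance}\label{sec:def22}

We use only the part of a unitary field theory that concerns periodic circles and flat tori. We take this part as our definition, so the results apply to any richer notion that supplies it.

\begin{defn}
A \emph{$2|2$-dimensional theory} assigns to each $\ell>0$ a $\Z/2$-graded Hilbert space $\cH_\ell$ with commuting even self-adjoint operators $H,P$ and odd self-adjoint operators $Q_\pm$. The spectrum of $P$ is integral, and $e^{-\beta H}$ is of trace class for $\beta>0$. The operators $Q_\pm$ preserve each joint eigenspace $\cH_\ell(\varepsilon,p)$ of $(H,P)$ and satisfy
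$$
Q_\pm^2=H\pm2\pi P/\ell,\qquad Q_+Q_-=-Q_-Q_+ .
$$
\end{defn}

On $\ker P$ we set $d=(Q_++iQ_-)/2$, so that $d^2=0$ and $dd^*+d^*d=H$.

In \cite{BE15,ST11} a concordance is a field theory over $\R$. With two odd coordinates, a map to $\R$ is a superfield $t+\dots+\theta_1\theta_2F$, and the auxiliary component $F$ couples to a scalar local operator. Let $W$ be the integral of this operator around the circle. Supersymmetry says that $\dot d=[d,W]$. Locality says that the one-point function of the operator on a torus does not depend on how the torus is cut into circles. This motivates the next definition.

\begin{defn}\label{def:conc}
A \emph{concordance} is a family of theories $\E_t$, $t\in[0,1]$, together with an even Hermitian form $W$ on the span of the eigenvectors of $H$ for each $t$ and $\ell$, subject to the following conditions.
\begin{enumerate}
\item Fix $\ell$, $t_0$ and a number $R>0$ outside the spectrum of $H$ at $t_0$. For $t$ near $t_0$, the states of momentum zero and energy less than $R$ can be identified with a fixed graded Hilbert space in such a way that $d$ is $C^1$ in $t$, the operator $W_R$ representing $W$ on this space is continuous in $t$, and $\dot d=[d,W_R]$.
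\item For each $\ell$, the series
$$
w_t(x+i\ell^{-2})=\ell^{-1}\sum_{\varepsilon,p}\Str\big(W|\cH_\ell(\varepsilon,p)\big)\,e^{-\varepsilon/\ell+2\pi ipx}
$$
converges absolutely, and the sum of the absolute values of its terms is bounded in $t$.
\item The function $w_t(\tau)$ is continuous in $(t,\tau)$, invariant under $\SL$, and of moderate growth uniformly in $t$.
\end{enumerate}
\end{defn}

Here $w_t$ is the one-point function on tori of area one. Eigenvalues may escape to infinity, so a concordance can end at the zero theory. \emph{Concordance classes} are the classes of the equivalence relation generated by concordance.

Now suppose that $\cH_\ell$ and $P$ are independent of $\ell$, and that $Q_+=\sqrt{4\pi/\ell}\,G$ and $Q_-=\sqrt{4\pi/\ell}\,\bar G$ for fixed operators $G,\bar G$. In a superconformal field theory these are the zero modes of the supercurrents, and $G^2=L_0-c/24$. On a joint eigenspace where $G^2=h>0$ and $\bar G^2=\bar h>0$, the operator $iG\bar G/\sqrt{h\bar h}$ is an even involution that anticommutes with $G$. Let $\mu(h,\bar h)\in\Z$ be the superdimension of its $(+1)$-eigenspace. Then
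\begin{equation}\label{eq:F}
F_\E(\tau):=\tfrac12\Str\big(iG\bar G\,q^{G^2}\bar q^{\bar G^2}\big)=\sum_{h,\bar h>0}\mu(h,\bar h)\sqrt{h\bar h}\;q^h\bar q^{\bar h}.
\end{equation}

\begin{defn}
Such a theory is \emph{conformal} if $y^{3/2}F_\E$ is $\SL$-invariant. It is \emph{rational} if, in addition, the matrix $\mu(h,\bar h)$ has finite rank and is supported on rational $h$ and $\bar h$.
\end{defn}

The first condition is the modular covariance of the one-point function of the product of the two supercurrents. The second holds when the state space is a finite sum of products of left- and right-moving modules with rational weights and central charge.

\subsection{$2|1$-dimensional theories and the secondary genus}\label{sec:def21}

Let $n=2k-1$ with $k$ even. Put $\kappa=2$ if $n\equiv3\bmod8$ and $\kappa=1$ if $n\equiv7\bmod8$. In odd degree one can remove a Clifford generator from the Ramond sector, which leaves an ungraded Hilbert space.

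\begin{defn}
A \emph{conformal $2|1$-dimensional theory of degree $n$} is a Hilbert space with commuting self-adjoint operators $L$ and $Q$ such that:
\begin{enumerate}
\item $L$ is bounded below, and $e^{-\beta(L+Q^2)}$ is of trace class for $\beta>0$;
\item the spectrum of $L-Q^2$ lies in $-n/24+\Z$, and the dimensions of the joint eigenspaces of $(L,Q)$ are divisible by $\kappa$;
\item $y^{3/2}\eta^n\tr(Q\,q^L\bar q^{Q^2})$ transforms under $\SL$ with weight $k-2$.
\end{enumerate}
For $\lambda\in\R$, let $a_h(\lambda)$ be the multiplicity of the joint eigenvalue $(h,\lambda)$ minus that of $(h,-\lambda)$. The theory is \emph{rational} if the matrix $a_h(\lambda)$ has finite rank and is supported on rational $\lambda^2$.
\end{defn}

Here $L$ stands for $L_0-c_L/24$, the operator $Q$ for the right-moving supercharge, and $n$ for $2(c_R-c_L)$. The factor $\kappa$ records Kramers degeneracy. With the convention $\sgn(0)=1$, set
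$$
\xi(\tau)=\tfrac12\,\eta^n\tr\Big(\sgn(Q)\erfc\big(2\sqrt{\pi y}\,|Q|\big)\,q^{L-Q^2}\Big).
$$
The trace converges because $\erfc(x)\le e^{-x^2}$ for $x\ge0$. Let $f\in\C((q))$ be holomorphic on the upper half plane and such that $f+\xi$ transforms with weight $k$. For rational theories we construct such an $f$ in Section \ref{sec:genus}. The \emph{secondary elliptic genus} is
$$
b(\E)=[f]\in\C((q))\big/\big(\MF_k+\kappa\Z((q))\big).
$$
It does not depend on the choice of $f$. Up to a sign convention it is the class $[f_1]-[f_2]$ of \cite{GJF19}.

\subsection{Earlier work and scope}

Mathai and Wu \cite{MW11} defined the analytic torsion of a de Rham complex twisted by a flux, which is the quantum mechanical counterpart of the models in Theorem \ref{thm:CM}. For theories with four supercharges, \cite{CV93,BCOV93} generalize \emph{holomorphic} torsion by an integral over the moduli of tori. That quantity uses the R-symmetry and varies with the theory. D-brane charge groups of $SU(2)$ models have been computed from boundary conditions and compared with twisted K-theory; see \cite{MMS01}. Gaberdiel and Gannon \cite{GG04} observed that for the $ADE$ models they agree with the centers of the corresponding Lie groups. Theorem \ref{thm:CM} recovers their orders from the closed string spectrum alone.

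The secondary genus is modeled on an invariant of Bunke and Naumann \cite{BN14}, and is studied further in \cite{BE23,TY25}. It was noted in \cite{GJF19} that rational theories lead to mixed mock modular forms. The new point in Theorem \ref{thm:24} is that their shadows are forced to be unary theta series.

We do not prove the Stolz--Teichner conjecture. Theorem \ref{thm:24} says nothing about irrational theories. It also omits the finer predictions at the primes $2$ and $3$, such as the vanishing in degree $-21$ assumed in \cite{TY25}. We do not construct a $2|2$-dimensional bordism category, and Theorem \ref{thm:inv} refers to Definition \ref{def:conc}.

\subsection{Notation and conventions}

We write $\tau=x+iy$, $q=e^{2\pi i\tau}$ and $v=e^{2\pi iz}$. The space of weakly holomorphic modular forms of weight $k$ for $\SL$ is $\MF_k$. The Eisenstein series $E_k$ have constant term $1$, with $E_0=1$, and $\Delta=\eta^{24}$. We put $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. An $\SL$-invariant function has \emph{moderate growth} if it is $O(y^A)$ on the standard fundamental domain $\mathcal F$ for some $A\ge0$. It is then $O((y+y^{-1})^A)$ on the upper half plane. For $0<r<m$ we set
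$$
\Theta_{m,r}(\tau,z)=\sum_{j\equiv r\ (2m)}q^{j^2/4m}(v^j-v^{-j}),\qquad
\theta_{m,r}(\tau)=\sum_{j\equiv r\ (2m)}j\,q^{j^2/4m}.
$$

\subsection{Outline of the paper}

Section \ref{sec:torsion} proves Theorem \ref{thm:inv} and the formula for the torsion of a conformal theory. Section \ref{sec:WZW} computes the examples of Theorem \ref{thm:CM}. Section \ref{sec:rational} treats rational theories. The results on modular and Jacobi forms that we quote are stated in Appendix \ref{app}.

\section{Torsion and Concordance}\label{sec:torsion}

\subsection{Averaging over the length of the circle}

\begin{lem}\label{lem:rho}
The function $\rho$ of \eqref{eq:rho} is $O(e^{-\ell^2-\ell^{-2}})$, and
\begin{equation}\label{eq:mellin}
\int_0^\infty\rho(\ell)\,\ell^{s-1}d\ell=s(s-1)(2-s)\,\zeta^*(s).
\end{equation}
In particular $\int_0^\infty\rho=1$. If $w$ is a continuous $\SL$-invariant function of moderate growth, then
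\begin{equation}\label{eq:cancel}
\int_0^\infty\Big(\ell\int_0^1w(x+i\ell^{-2})\,dx\Big)\rho(\ell)\,d\ell=0 .
\end{equation}
\end{lem}

\begin{proof}
The Mellin transform of $u^je^{-u}$ in the variable $r$ is $\frac12\pi^{-s/2}\Gamma(j+s/2)$. Hence that of $\psi$ is $s(s-1)(2-s)\pi^{-s/2}\Gamma(s/2)$, which gives \eqref{eq:mellin} for ${\rm Re}\,s>1$. It also gives $\int_\R\psi=0$. Since $\psi(0)=0$, Poisson summation on $\R$ yields
$$
2\rho(\ell)=\ell^{-1}\sum_{j\ne0}\widehat\psi(j/\ell).
$$
Both $\psi$ and $\widehat\psi$ are polynomials times $e^{-\pi r^2}$. This proves the bound, and then \eqref{eq:mellin} holds for all $s$.

In terms of Laguerre polynomials, $\psi=12(L_3(2u)-L_1(2u))e^{-u}$. As a radial function on $\R^2$, the function $L_j(2u)e^{-u}$ is an eigenfunction of the Fourier transform with eigenvalue $(-1)^j$. So $\psi$ has eigenvalue $-1$. The lattice $\Lambda=y^{-1/2}(\Z+\tau\Z)$ has covolume one, and its dual is obtained from it by a rotation. Poisson summation on $\R^2$ therefore gives $\sum_{\omega\in\Lambda}\psi(|\omega|)=0$.

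Group the nonzero vectors into multiples of primitive ones, and use $\psi(0)=0$ again. Primitive vectors up to sign correspond to the cosets $\gamma\in\Gamma_\infty\backslash\SL$, where $\Gamma_\infty$ is the stabilizer of the cusp, and they have length $({\rm Im}\,\gamma\tau)^{-1/2}$. Thus
$$
\sum_{\gamma\in\Gamma_\infty\backslash\SL}\rho\big(({\rm Im}\,\gamma\tau)^{-1/2}\big)=0.
$$
Multiply by $w$, integrate over $\mathcal F$ and unfold. This is allowed because the unfolded integral converges absolutely. We get
$$
\int_0^\infty\!\!\int_0^1w(x+iy)\,\rho(y^{-1/2})\,\frac{dx\,dy}{y^2}=0,
$$
and the substitution $y=\ell^{-2}$ gives \eqref{eq:cancel}.
\end{proof}

\subsection{The variation of the torsion}

\begin{prop}\label{prop:var}
In a concordance, the dimension of $\ker H\subset\cH_\ell$ is independent of $t$, and
$$
\cT_{\E_1}(\ell)-\cT_{\E_0}(\ell)=-2\int_0^1\Big(\ell\int_0^1w_t(x+i\ell^{-2})\,dx-\Str(W|\ker H)\Big)dt .
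$$
\end{prop}

\begin{proof}
Fix $\ell$. Since $Q_\pm^2\ge0$, states of zero energy have zero momentum. We first work in one of the finite-dimensional spaces of Definition \ref{def:conc}(1), and write $W$ for $W_R$. Solve $\dot g=gW$ with $g(t_0)=1$. Then $d_t=g^{-1}d_{t_0}g$. So the rank of $d$ and the dimension of $\ker H$ are locally constant. By compactness, the nonzero energies of states of momentum zero are bounded below by some $\delta>0$ for all $t\in[0,1]$.

Let $\varphi$ be smooth with compact support in $(0,\infty)$, and take $R$ beyond its support. We have $(d^*d)^{\cdot}=Wd^*d+d^*dW-2d^*Wd$. As $d$ is odd,
$$
\Str\big(\varphi'(d^*d)\,d^*Wd\big)=-\Str\big(W\,dd^*\varphi'(dd^*)\big).
$$
The operators $d^*d$ and $dd^*$ have orthogonal ranges and sum $H$. Therefore
\begin{equation}\label{eq:dphi}
\frac{d}{dt}\Str\varphi(d^*d)=2\Str\big(WH\varphi'(H)\big).
\end{equation}

Choose a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Apply \eqref{eq:dphi} to a function $\varphi$ such that
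$$
\varphi(\varepsilon)=\int_\varepsilon^\infty e^{-u/\ell}\chi(u/B)\,\frac{du}u\qquad\text{for }\varepsilon\ge\delta/2 .
$$
Integration in $t$ gives
$$
\Str\varphi(d^*d)\Big|_{t=0}^{t=1}=-2\int_0^1\sum_{\varepsilon>0}\chi(\varepsilon/B)\,e^{-\varepsilon/\ell}\Str\big(W|\cH_\ell(\varepsilon,0)\big)\,dt .
$$
Let $B\to\infty$. The left side tends to $\cT_{\E_1}(\ell)-\cT_{\E_0}(\ell)$ because $e^{-H/\ell}$ is of trace class. On the right, Definition \ref{def:conc}(2) permits dominated convergence. The limiting sum consists of the terms of $\ell\,w_t$ with $p=0$ and $\varepsilon>0$, which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By Proposition \ref{prop:var}, every $\E_t$ is acyclic, and
$$
\cT_{\E_1}(\ell)-\cT_{\E_0}(\ell)=-2\ell\int_0^1w(x+i\ell^{-2})\,dx,\qquad w=\int_0^1w_t\,dt.
$$
The function $w$ is continuous, invariant and of moderate growth. So $\E_1$ is tempered, and \eqref{eq:cancel} shows that $T(\E_1)=T(\E_0)$.
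\end{proof}

\begin{rmk}
Suppose that there are ground states, and that $\Str(W|\ker H)$ is independent of $\ell$. The same proof gives $\log T(\E_1)-\log T(\E_0)=-\int_0^1\Str(W|\ker H)\,dt$. This is the formula that makes the Ray--Singer metric on the determinant of cohomology an invariant in classical geometry.
\end{rmk}

\subsection{Conformal theories}

Let $\E$ be conformal. By \eqref{eq:F}, $F_\E$ decays exponentially as $y\to\infty$. Hence the invariant function $y^{3/2}F_\E$ is bounded, and
$$
F_0(y):=\int_0^1F_\E\,dx=\sum_{h>0}\mu(h,h)\,h\,e^{-4\pi hy}=O(y^{-3/2}).
$$
For ${\rm Re}\,s>1/2$ we can therefore define
$$
M(s)=\int_0^\infty F_0(y)\,y^s\,dy,\qquad \zeta_\E(s)=\frac{(4\pi)^{s+1}}{\Gamma(s+1)}M(s).
$$
We have $\zeta_\E(s)=\sum_h\mu(h,h)h^{-s}$ wherever this series converges absolutely.

\begin{prop}\label{prop:zeta}
A conformal theory is tempered. The function $\zeta_\E$ continues meromorphically to $\C$ and vanishes at $s=0$, and
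$$
\log T(\E)=-\tfrac14\,\zeta_\E'(0).
$$
In particular $\log T(\E)$ depends only on $F_\E$, and depends on it linearly.
\end{prop}

\begin{proof}
On $\ker P$ we have $d^*d=\frac12(H+iQ_+Q_-)$. So the eigenspace of $d^*d$ with eigenvalue $4\pi h/\ell$ has superdimension $\mu(h,h)$. Regard $\cT=\cT_\E$ as a function of $y=\ell^{-2}$. Then
$$
-y\,\frac{d\cT}{dy}=\sum_h\mu(h,h)e^{-4\pi hy}=4\pi\int_y^\infty F_0 .
$$
Thus $\cT$ is $O(y^{-1/2})$ and decays exponentially as $y\to\infty$, so $\E$ is tempered. The Mellin transform of $\cT$ in $y$ is $4\pi M(s)/s^2$. Mellin inversion and \eqref{eq:mellin} give
\begin{equation}\label{eq:contour}
\int_0^\infty\cT_\E(\ell)\rho(\ell)\,d\ell=\frac1{2\pi i}\int_{{\rm Re}\,s=1}\frac{8\pi\,\Xi(s)}{s}\,ds,
\qquad \Xi(s)=(1-4s^2)\,\zeta^*(2s+1)M(s).
\end{equation}

Unfolding the Eisenstein series $\mathcal E$ of Section \ref{app:eis}, we find
$$
\Xi(s)=(1-4s^2)\int_{\mathcal F}y^{3/2}F_\E(\tau)\,\mathcal E(\tau,s+\tfrac12)\,\frac{dx\,dy}{y^2}.
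$$
So $\Xi$ is entire, even and polynomially bounded in vertical strips. It decays exponentially on the line ${\rm Re}\,s=1$, because $M$ is bounded there, and hence also on ${\rm Re}\,s=-1$. By the Phragm\'en--Lindel\"of principle it decays rapidly between these lines.

The integrand in \eqref{eq:contour} is odd, so moving the contour to ${\rm Re}\,s=-1$ changes the sign of the integral. The right side of \eqref{eq:contour} is therefore half the residue at zero, namely $4\pi\,\Xi(0)$. Since $\zeta^*(2s+1)\sim1/2s$, we have $M(0)=0$ and $\Xi(0)=M'(0)/2=\zeta_\E'(0)/8\pi$.
\end{proof}

\begin{ex}[The circle]\label{ex:circle}
The sigma model on a circle of radius $R$ has
$$
F_R=\sum_{a,b\in\Z}\lambda_+\lambda_-\,q^{\lambda_+^2}\bar q^{\lambda_-^2},\qquad \lambda_\pm=\tfrac12(a/R\pm bR).
$$
The terms of momentum zero are those with $ab=0$. So the zeta function is $2\cdot4^s\zeta(2s)(R^{2s}-R^{-2s})$, and $T=R$. Up to the unit of length, this is the Ray--Singer torsion of the circle.
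\end{ex}

\begin{lem}\label{lem:hurwitz}
Let $c\colon\Z/2m\to\Z$ be even, with $c(0)=c(m)=0$, and let $Z(s)=\sum_{j>0}c(j)(j^2/4m)^{-s}$. Then
$$
e^{-Z'(0)}=\prod_{0<r<m}\big(2-2\cos(\pi r/m)\big)^{c(r)} .
$$
\end{lem}

\begin{proof}
In terms of the Hurwitz zeta function,
$$
Z(s)=m^{-s}\sum_{0<r<m}c(r)\big(\zeta(2s,\tfrac r{2m})+\zeta(2s,1-\tfrac r{2m})\big).
$$
Now use $\zeta(0,x)=\frac12-x$, Lerch's formula $\zeta'(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$, and $\Gamma(x)\Gamma(1-x)=\pi/\sin\pi x$.
\end{proof}

\section{Sigma Models on Quotients of $SU(2)$}\label{sec:WZW}

\subsection{The supersymmetric WZW model}

We recall the model; see \cite{KT85}. For $0<r<m$, let $V_r$ be the integrable module of level $m-2$ for the $\mathfrak{su}(2)$ currents $J^a_j$ whose lowest energy space has dimension $r$. Let $S$ be an irreducible ungraded Fock module for three periodic fermions, with $\{\psi^a_j,\psi^b_l\}=\delta^{ab}\delta_{j+l,0}$. Its lowest energy space is two-dimensional. The group $SU(2)$ acts on $V_r\otimes S$ through the total currents $I^a$, which are the sums of the $J^a$ and the fermion bilinears. This action commutes with the cubic Dirac operator
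$$
D=\sqrt{2/m}\,\sum_{j\in\Z}\big(\psi^1_{-j}J^1_j+\psi^2_{-j}J^2_j+\psi^3_{-j}I^3_j\big),\qquad D^2=L_0-\frac c{24}\ge\frac{r^2}{4m}.
$$

\begin{lem}\label{lem:trace}
For $g={\rm diag}(v,v^{-1})\in SU(2)$,
$$
\tr_{V_r\otimes S}\big(g\,D\,q^{D^2}\big)=\frac1{2\sqrt m}\sum_{j\equiv r\ (2m)}j\,(v^j+v^{-j})\,q^{j^2/4m}.
$$
\end{lem}

\begin{proof}
The terms of $D$ containing $J^1$ or $J^2$ change the eigenvalue of $J^3_0$. The terms $\psi^3_{-j}I^3_j$ with $j\ne0$ change the energy of the third fermion. None of these contributes to the trace, so we may replace $D$ by $\sqrt{2/m}\,\psi^3_0I^3_0$. Since $g=v^{2I^3_0}$, the trace equals
$$
\frac1{2\sqrt m}\;v\partial_v\tr\big(\sqrt2\,\psi_0^3\;g\,q^{D^2}\big).
$$
The involution $\sqrt2\,\psi^3_0$ anticommutes with all other fermion modes, and we choose $S$ so that it equals $2I^3_0$ on the lowest energy space of $S$. The last trace is then the character of $V_r$ times
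$$
q^{1/8}(v-v^{-1})\prod_{j\ge1}(1-q^j)(1-q^jv^2)(1-q^jv^{-2}).
$$
By the Weyl--Kac formula this product is $\Theta_{m,r}$.
\end{proof}

Given a modular invariant matrix $(N_{rs})$ of level $m-2$, the state space of the model is
$$
\bigoplus_{r,s}\,\big((V_r\otimes S)\otimes\overline{(V_s\otimes S)}\otimes\C^{1|1}\big)^{\oplus N_{rs}},\qquad G=D\gamma,\quad \bar G=\bar D\bar\gamma .
$$
Here $\gamma,\bar\gamma$ are anticommuting odd self-adjoint involutions of $\C^{1|1}$, and we take $i\gamma\bar\gamma$ as the grading. The opposite grading would invert the torsion. Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:FWZW}
F=\frac1m\sum_{r,s}N_{rs}\,\theta_{m,r}\overline{\theta_{m,s}}.
\end{equation}

The model with target $SU(2)$ has $N_{rs}=\delta_{rs}$. A finite subgroup $\Gamma$ acts on its left-moving factor. The orbifold (see \cite{GPS93} for the cyclic case) has
\begin{equation}\label{eq:orb}
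F_\Gamma=\frac1{|\Gamma|}\sum_{gg'=g'g}F_{g,g'}.
\end{equation}
As usual, $F_{1,g}$ is the trace \eqref{eq:F} with $g$ inserted, and $\SL$ permutes the functions $y^{3/2}F_{g,g'}$ as it permutes commuting pairs. This determines them, since a commuting pair in $\Gamma$ generates a cyclic group.

\subsection{Evaluating the torsion}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
In every sector the right-moving factor is a sum of modules $V_s\otimes S$. So $\bar G^2\ge1/4m$, and all of these theories are acyclic.

Consider first the $ADE$ models. By \eqref{eq:FWZW} their zeta functions are those of Lemma \ref{lem:hurwitz} with $c(r)=4N_{rr}$. Hence
$$
T=\prod_{0<r<m}\big(2-2\cos(\pi r/m)\big)^{N_{rr}}.
$$
By \cite{CIZ87}, $m$ is the Coxeter number of the diagram and $N_{rr}$ is the multiplicity of $r$ among its exponents. So the factors are the eigenvalues of the Cartan matrix.

Next let $\Gamma=\Z/e$, where $e$ divides $m$. Lemma \ref{lem:trace} gives
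$$
F_{1,g}=\frac1{2m}\sum_{j\equiv j'\ (2m)}jj'\,v^j\,q^{j^2/4m}\bar q^{j'^2/4m};
$$
the residue classes $0$ and $m$ contribute zero, by the symmetry $j'\mapsto-j'$. Write $j=a+mb$ and $j'=a-mb$. Then $v^j=v^a$, because $v^m=1$. So $F_{1,g}$ is twice the series of Example \ref{ex:circle} with $R=\sqrt m$ and with $v^a$ inserted. By Poisson summation in $a$, the functions
$$
2y^{3/2}\sum_{a\in\Z,\ b\in\Z+l/e}e^{2\pi i al'/e}\,\lambda_+\lambda_-\,q^{\lambda_+^2}\bar q^{\lambda_-^2}
$$
are permuted by $\SL$ as the pairs $(l,l')\in(\Z/e)^2$ are. So they are the functions $y^{3/2}F_{g,g'}$. The sum \eqref{eq:orb} imposes $a\in e\Z$ and allows $b\in e^{-1}\Z$. Therefore $F_{\Z/e}=2F_{\sqrt m/e}$, and the torsion is $m/e^2$.

Finally let $\Gamma$ be noncyclic. The group $\Gamma/\{\pm1\}$ has three orbits of poles on $S^2$, with stabilizers of orders $e_1,e_2,e_3$, and $\sum_i1/e_i=1+4/|\Gamma|$. The $i$th orbit has $|\Gamma|/2e_i$ points. A commuting pair not contained in $\{\pm1\}$ fixes exactly two poles. Thus
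$$
|\Gamma|\,F_\Gamma=2F_{\Z/2}+\frac12\sum_i\frac{|\Gamma|}{2e_i}\big(2e_iF_{\Z/2e_i}-2F_{\Z/2}\big).
$$
It follows that $F_\Gamma=\frac12\big(\sum_iF_{\Z/2e_i}-F_{\Z/2}\big)$, as in Ginsparg's computation at $c=1$ \cite{Gin88}. By linearity the torsion is $m/4e_1e_2e_3$. For the triples $(2,2,e)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, the pair $(|\Gamma|,|\Gamma^{\rm ab}|)$ is $(4e,4)$, $(24,3)$, $(48,2)$, $(120,1)$. So for every $\Gamma$, cyclic or not,
$$
T=\frac{m}{|\Gamma|\,|\Gamma^{\rm ab}|}=\frac{\alpha}{|\Gamma^{\rm ab}|}.
$$

The integral cohomology groups of $X$ are $\Z$, $0$, ${\rm Hom}(\Gamma,\Q/\Z)$ and $\Z$. In the Atiyah--Hirzebruch spectral sequence for twisted K-theory, the only differential is multiplication by $\pm\alpha$ from $H^0$ to $H^3$. Hence $|K^0_\alpha(X)|=|\Gamma^{\rm ab}|$ and $|K^1_\alpha(X)|=\alpha$.
\end{proof}

\section{Rational Theories}\label{sec:rational}

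\subsection{Rigidity of spectral asymmetry}

Let $a\colon\R\to\C$ be an odd function whose support is locally finite and consists of numbers with rational square. When the series converges absolutely on the upper half plane, we write
$$
g_a(\tau)=\sum_{\lambda>0}a(\lambda)\,\lambda\,q^{\lambda^2}.
$$

\begin{prop}\label{prop:rigid}
Let $V$ be a finite-dimensional space spanned by series $g_a$ with $a$ integer-valued. Suppose that $V$ is preserved by $g\mapsto g(\tau+1)$ and by $g\mapsto\tau^{-3/2}g(-1/\tau)$. Then there are finitely many positive multiples $m_i$ of $12$, in distinct square classes, with the following property. For every $g_a\in V$, the function $a$ is supported on $\bigcup_i\frac1{2\sqrt{m_i}}\Z$, and $j\mapsto a(j/2\sqrt{m_i})$ has period $2m_i$. In particular $V$ lies in the span of the $\theta_{m_i,r}$.
\end{prop}

We do not assume that the representation of the modular group on $V$ is unitary or has finite image. For congruence subgroups, the passage from finitely many square classes to theta series is a theorem of Vign\'eras \cite{Vig77}. Our use of a differential equation to control the coefficient field follows an idea of Anderson and Moore \cite{AM88}.

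\begin{proof}
\emph{Step 1: there are finitely many square classes.} Translation by $1$ satisfies a polynomial equation on $V$. So $e^{2\pi i\lambda^2}$ takes finitely many values on the supports, and all exponents $\lambda^2$ lie in $N^{-1}\Z$ for some $N$.

Let $\vartheta$ be the Serre derivative, which acts in weight $k$ by $q\partial_q-\frac k{12}E_2$. There is a unique monic differential operator $\vartheta^e+b_1\vartheta^{e-1}+\dots+b_e$ of order $e=\dim V$, with meromorphic coefficients, that kills $V$. By uniqueness, $b_i$ transforms with weight $2i$. It is a ratio of Wronskian minors, so it is meromorphic at the cusp. Hence $b_i$ is a rational function of $E_4$ and $E_6$.

After multiplication by a power of $q$, the operator therefore has the form $\sum_{j\ge0}q^jP_j(q\partial_q)$, where $P_0\ne0$ and the polynomials $P_j$ have coefficients in one finitely generated field. If $\sum c(h)q^h\in V$, then
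$$
P_0(h)\,c(h)=-\sum_{j\ge1}P_j(h-j)\,c(h-j).
$$
Since $P_0$ has finitely many roots, all the $c(h)$ lie in a finitely generated field.

Apply this to a basis of $V$ with integer-valued $a$. We find one finitely generated field that contains every $\lambda$ in the supports. The algebraic numbers in that field form a number field, which has finitely many quadratic subfields. So the supports lie in $\bigcup_iN^{-1}\sqrt{t_i}\,\Z$ for finitely many distinct squarefree positive integers $t_i$. Enlarge $N$ to a multiple of $12\prod t_i$ and put $m_i=N^2/4t_i$. Then $N^{-1}\sqrt{t_i}=1/2\sqrt{m_i}$.

\emph{Step 2: the multiplicities grow polynomially.} This is a standard estimate; compare \cite{KM03}. Let $\mathbf g$ be the vector formed by a basis of $V$. The function $y^{3/4}\|\mathbf g\|$ is bounded for $y\ge1/2$. It changes by a uniformly bounded factor under any integer translation, since translation by $N$ is trivial, and also under $\tau\mapsto-1/\tau$. If $y<1/2$, a translation into $|x|\le1/2$ followed by $\tau\mapsto-1/\tau$ at least doubles $y$. So $O(\log(1/y))$ steps reach the region $y\ge1/2$, and $\|\mathbf g\|=O(y^{-A})$ for some $A$. Computing $c(h)$ as a Fourier coefficient at $y=1/h$ gives $c(h)=O(h^A)$.

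\emph{Step 3: periodicity.} By Step 2, $\nu_a=\sum_\lambda a(\lambda)\delta_\lambda$ is an odd tempered distribution, and
$$
2g_a(\tau)=\langle\nu_a,\lambda e^{2\pi i\tau\lambda^2}\rangle.
$$
An odd tempered distribution is determined by these pairings, since their $\tau$-derivatives at $\tau=i$ give its pairings with the odd Hermite functions. The Fourier transform with kernel $e^{-4\pi i\lambda\lambda'}$ takes $\lambda e^{2\pi i\tau\lambda^2}$ to a constant times $\tau^{-3/2}\lambda e^{-2\pi i\lambda^2/\tau}$. So it preserves the space $\{\nu_a: g_a\in V\}$.

In particular $\widehat\nu_a$ is a measure supported on $\bigcup_i\frac1{2\sqrt{m_i}}\Z$, and it is killed by the function $\prod_i(e^{4\pi i\sqrt{m_i}\lambda}-1)$. Writing $(S_ia)(\lambda)=a(\lambda+\sqrt{m_i})$, we obtain
\begin{equation}\label{eq:diff}
\prod_i(S_i-1)\,a=0 .
\end{equation}

The numbers $1/2\sqrt{m_i}$ are linearly independent over $\Q$, so they are a basis of the group that they generate. In these coordinates $a=\sum a_i$, where $a_i$ is supported on the $i$th axis and vanishes at the origin, and $S_i$ shifts the $i$th coordinate by $2m_i$. Evaluate \eqref{eq:diff} at the point $j$ of the $i$th axis, where $j\ne0,-2m_i$. Only $a_i$ contributes, and we get $a_i(j+2m_i)=a_i(j)$.

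Since $a_i$ is odd, it follows that $(S_i-1)a_i=c_i(1+S_i)\delta_0$ with $c_i=a_i(2m_i)$. Now \eqref{eq:diff} becomes
$$
\sum_ic_i(1+S_i)\prod_{l\ne i}(S_l-1)=0,
$$
an identity of polynomials in the independent variables $S_l$. Setting $S_i=1$ gives $c_i=0$. So $a_i$ is periodic.
\end{proof}

To apply the proposition we use \emph{polarization}. If a function of $(\tau,\bar\sigma)$ is holomorphic in both variables and vanishes for $\sigma=\tau$, then it vanishes identically. So the modular transformation law of a series in $q$ and $\bar q$ remains true when $\tau$ and $\bar\tau$ are independent variables. Consequently the span of the coefficients of the powers of $\bar q$ is preserved by the modular group, and so is the span of the coefficients of the powers of $q$.

\subsection{Rationality of the torsion}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Let $V$ be spanned by the series $\sum_h\mu(h,h')\sqrt h\,q^h$ and $\sum_h\mu(h',h)\sqrt h\,q^h$ for all $h'$. It is finite-dimensional, and by polarization Proposition \ref{prop:rigid} applies to it. Hence
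$$
F_\E=\sum_{i,l}\frac1{4\sqrt{m_im_l}}\sum_{r,s}M^{il}_{rs}\,\theta_{m_i,r}\overline{\theta_{m_l,s}},\qquad M^{il}_{rs}=\mu\Big(\frac{r^2}{4m_i},\frac{s^2}{4m_l}\Big)\in\Z .
$$
Only the terms with $i=l$ have components of momentum zero. By Proposition \ref{prop:zeta} and Lemma \ref{lem:hurwitz},
\begin{equation}\label{eq:T4}
T(\E)^4=\prod_i\prod_{0<r<m_i}\big(2-\omega_i^r-\omega_i^{-r}\big)^{M^{ii}_{rr}},\qquad\omega_i=e^{\pi i/m_i}.
\end{equation}

We finish with the Galois argument of Coste and Gannon \cite{CG94}. The series $\theta_{m_i,r}$ have disjoint sets of exponents, so they are linearly independent. By \eqref{eq:S} and polarization, the invariance of $y^{3/2}F_\E$ implies that $M^{ii}$ commutes with the invertible matrix $\Sigma_{rs}=\omega_i^{rs}-\omega_i^{-rs}$. As $M^{ii}$ is integral, it also commutes with the image of $\Sigma$ under any Galois automorphism $\omega_i\mapsto\omega_i^u$. This image is $\Sigma$ multiplied by the signed permutation matrix of $r\mapsto\pm ur\bmod2m_i$. So the diagonal entries $M^{ii}_{rr}$ are invariant under that permutation. Each inner product in \eqref{eq:T4} is therefore fixed by the Galois group.
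\end{proof}

\subsection{The secondary elliptic genus}\label{sec:genus}

For $0<r<m$ put
$$
R_{m,r}(\tau)=\frac12\sum_{j\equiv r\ (2m)}\sgn(j)\erfc\big(|j|\sqrt{\pi y/m}\big)\,q^{-j^2/4m}.
$$
We need mock modular forms with these nonholomorphic parts and with controlled denominators. We obtain them from meromorphic Jacobi forms by the method of \cite{Zwe02,DMZ12}. Other rationality and integrality results for such forms are in \cite{BS16,LS22}.

\begin{lem}\label{lem:mock}
Let $m$ be a positive multiple of $12$. Let $A$ be one of the modular forms $12$, $E_4$, $E_6$, and let $k_A$ be its weight. There are holomorphic functions $H^A_r\in q^{-r^2/4m}\Z[[q]]$ such that
$$
\sum_{0<r<m}\big(H_r^A-2A\,R_{m,r}\big)\Theta_{m,r}
$$
transforms as a Jacobi form of weight $k_A+1$ and index $m$.
\end{lem}

\begin{proof}
We first find a weak Jacobi form $\phi$ of weight $k_A$ and index $m-1$, with integral coefficients, such that $\phi(\tau,0)=A$. In the notation of Section \ref{app:jac}, the forms
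$$
11\,\phi_3\phi_4^2-\phi_2\phi_3^3,\qquad E_{4,2}\,\phi_3^3-7E_{4,3}\,\phi_4^2,\qquad E_{6,2}\,\phi_3^3-7E'_{6,3}\,\phi_4^2
$$
have index $11$ and restrict to $12$, $E_4$ and $E_6$. The form $19\phi_4^3-2\phi_3^4$ has index $12$ and restricts to $1$. Multiplying by its powers gives $\phi$.

The function
$$
\varphi=\frac{v+1}{v-1}\prod_{j\ge1}\frac{(1-q^j)^2(1-q^jv^2)(1-q^jv^{-2})}{(1-q^jv)^2(1-q^jv^{-1})^2}
$$
is $\eta^3\vartheta_{11}(2z)/\vartheta_{11}(z)^2$ up to a constant, where $\vartheta_{11}$ is the odd Jacobi theta function. It is an odd meromorphic Jacobi form of weight $1$ and index $1$. Its poles are simple and lie at the lattice points. At $z=0$ it has the same residue as the Appell--Lerch sum $\mathcal A_m$ of Section \ref{app:AL}. So $\varphi\phi-A\mathcal A_m$ is odd and holomorphic in $z$, and it obeys the elliptic transformation law of index $m$. It therefore has an expansion $\sum_{0<r<m}H^A_r\Theta_{m,r}$.

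To see that the coefficients are integral, write $\varphi\phi=\frac{v+1}{v-1}U$ with $U\in\Z[v^{\pm1}][[q]]$. Then $U|_{v=1}=A$, so $\frac{v+1}{v-1}(U-A)$ lies in $\Z[v^{\pm1}][[q]]$. So do the terms of $\mathcal A_m$ with $j\ne0$. Finally, the sum in the lemma equals $\varphi\phi-A\widehat{\mathcal A}_m$, which transforms as claimed.
\end{proof}

\begin{lem}\label{lem:ct}
Let $k$ be even, and let $u\in\frac1{12}\Z((q))$ satisfy
$$
E_4u\in\MF_{k+4}+\Z((q)),\qquad E_6u\in\MF_{k+6}+\Z((q)).
$$
If $k\not\equiv2\bmod12$, then $u\in\MF_k+\Z((q))$. If $k=12j+2$, the same holds after subtracting an integer multiple of $E_2\Delta^j/12$ from $u$.
\end{lem}

\begin{proof}
Write $k=12e+k'$ with $k'\in\{0,4,6,8,10,14\}$. For $l\ge0$ consider the integral forms
$$
B_l=E_{14-k'}E_4^{3l}\Delta^{-e-1-l}=q^{-e-1-l}+\cdots\in\MF_{2-k}.
$$
The constant term $\CT$ of an element of $\MF_2$ is zero, by the residue theorem. Each $B_l$ is $E_4$ or $E_6$ times an integral form, unless $l=0$ and $k'=14$. So $\CT(uB_l)\in\Z$ except possibly in this case.

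In the exceptional case $k=12j+2$ with $j=e+1$, and $\CT(uB_0)=a/12$ with $a\in\Z$. The series $E_2\Delta^j/12$ satisfies the hypotheses of the lemma, because $E_2\equiv E_4\equiv E_6\equiv1\bmod24$. After subtracting $a$ times this series, we may assume in all cases that $\CT(uB_l)\in\Z$ for every $l$.

The forms $E_{k'}E_4^{3l}\Delta^{e-l}\in\MF_k$ have leading terms $q^{e-l}$. By subtracting a combination of them we arrange that $u=O(q^{e+1})$, without changing any $\CT(uB_l)$. Induction on $l$ now shows that the coefficient of $q^{e+1+l}$ in $u$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:24}]
We have $\tr(Q\,q^L\bar q^{Q^2})=\sum_hq^h\,\overline{g_{a_h}}$. By polarization, Proposition \ref{prop:rigid} applies to the span of the $g_{a_h}$. For $0<r<m_i$ put
$$
u_{i,r}=\eta^n\sum_ha_h\big(r/2\sqrt{m_i}\big)\,q^h\in q^{r^2/4m_i}\,\kappa\Z((q)),\qquad K=\eta^n\tr_{\ker Q}q^L\in\kappa\Z((q)).
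$$
The periodicity of the $a_h$ gives
$$
\eta^n\tr(Q\,q^L\bar q^{Q^2})=\sum_{i,r}\frac{u_{i,r}\,\overline{\theta_{m_i,r}}}{2\sqrt{m_i}},\qquad
\xi=\frac12K+\sum_{i,r}u_{i,r}R_{m_i,r}.
$$

The $\theta_{m_i,r}$ are linearly independent. By the first identity and polarization, the vector $(u_{i,r})_r$ transforms with weight $k-\frac12$ under the same unitary matrices as $(\theta_{m_i,r})_r$. These are also the matrices under which $(\Theta_{m_i,r})_r$ transforms. The vector $(H^A_{i,r}-2AR_{m_i,r})_r$ of Lemma \ref{lem:mock} transforms with weight $k_A+\frac12$ under the dual matrices. Pairing the two vectors and summing over $i$, we conclude that
\begin{equation}\label{eq:YA}
Y_A-2A\,\xi\quad\text{transforms with weight }k+k_A,\qquad Y_A:=AK+\sum_{i,r}u_{i,r}H^A_{i,r}\in\kappa\Z((q)).
\end{equation}

Take $A=12$ and $f=-Y_{12}/24$. Then $f+\xi$ has weight $k$, so $f$ represents $b(\E)$. Since $24f\in\kappa\Z((q))$, we have $24\,b(\E)=0$.

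Now take $A=E_4$ or $E_6$. By \eqref{eq:YA}, the holomorphic function
$$
2Af+Y_A=2A(f+\xi)+(Y_A-2A\xi)
$$
lies in $\MF_{k+k_A}$. So $u=2f/\kappa$ satisfies the hypotheses of Lemma \ref{lem:ct}. If $n\not\equiv3\bmod24$, then $k\not\equiv2\bmod12$, and the lemma gives $2\,b(\E)=0$. If $n=24j+3$, then $\kappa=2$, and the lemma gives $f-aE_2\Delta^j/12\in\MF_k+\Z((q))$ for an integer $a$. The class of this difference has order at most two.
\end{proof}

\appendix
\section{Modular forms miscellany}\label{app}

\subsection{The real analytic Eisenstein series}\label{app:eis}
See \cite{Zag81}. The series
$$
\mathcal E(\tau,s)=\zeta^*(2s)\sum_{\gamma\in\Gamma_\infty\backslash\SL}({\rm Im}\,\gamma\tau)^s
$$
continues meromorphically in $s$ and satisfies $\mathcal E(\tau,s)=\mathcal E(\tau,1-s)$. The function $s(1-s)\mathcal E(\tau,s)$ is entire. For $\tau\in\mathcal F$ and $s$ in a vertical strip, it is bounded by a polynomial in $y$ and $|s|$.

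\subsection{Theta series and Appell--Lerch sums}\label{app:AL}
The vector $(\Theta_{m,r})_{0<r<m}$ transforms as a Jacobi form of weight $1/2$ and index $m$ under a unitary representation of the metaplectic group. The vector $(\theta_{m,r})_{0<r<m}$ transforms with weight $3/2$ under the same representation. In particular
\begin{equation}\label{eq:S}
\theta_{m,r}(-1/\tau)=(-i\tau)^{3/2}\sum_{0<s<m}\sqrt{2/m}\,\sin(\pi rs/m)\,\theta_{m,s}(\tau),
\end{equation}
and the matrix in this formula is real, symmetric and orthogonal. Let
$$
\mathcal A_m(\tau,z)=\sum_{j\in\Z}q^{mj^2}v^{2mj}\,\frac{q^jv+1}{q^jv-1},\qquad
\widehat{\mathcal A}_m=\mathcal A_m+2\sum_{0<r<m}R_{m,r}\Theta_{m,r}.
$$
The function $\mathcal A_m$ is odd in $z$ and obeys the elliptic transformation law of index $m$. By a theorem of Zwegers (\cite[Chapter 3]{Zwe02}; see also \cite[Section 8]{DMZ12}), $\widehat{\mathcal A}_m$ transforms as a Jacobi form of weight $1$ and index $m$.

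\subsection{Integral weak Jacobi forms}\label{app:jac}
By Gritsenko \cite[Theorems 2.2 and 2.3, and (2.5)]{Gri99}, the following weak Jacobi forms have integral Fourier coefficients.
\begin{enumerate}
\item Forms $\phi_2,\phi_3,\phi_4$ of weight $0$ and index $2,3,4$, whose values at $z=0$ are $6,4,3$. They are denoted $\phi_{0,2},\phi_{0,3},\phi_{0,4}$ there.
\item Forms $E_{4,2},E_{4,3}$ of weight $4$ and index $2,3$, whose value at $z=0$ is $E_4$.
\item Forms $E_{6,2},E'_{6,3}$ of weight $6$ and index $2,3$, whose value at $z=0$ is $E_6$.
\end{enumerate}

\end{document}
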